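# The girth of the causal triangulation is of order $r/(\log r)^{3/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a critical Galton–Watson tree conditioned to survive and join consecutive vertices of each generation. Curien, Hutchcroft and Nachmias showed that the diameter of generation $r$ in this graph lies between $re^{-C\sqrt{\log r}}$ and $o(r)$. We prove that its exact order is $r/(\log r)^{3/2}$ whenever the offspring law has an exponential moment. The result covers the uniform infinite causal triangulation. We deduce a polylogarithmic upper bound on the effective resistance.

## 1. Introduction

Abraham and Delmas [AD] proved that the Brownian forest is invariant in law under a reversal that looks at it downward from the top. The causal triangulation of Ambjørn and Loll [AL] is a discrete model in which a symmetry of this kind is built in. Between two consecutive levels lies a fair i.i.d. sequence of triangles pointing up or down. The right sides of the triangles of one kind form a critical geometric Galton–Watson forest. Those of the other kind form a second such forest, running backwards in time. (This planar reversal differs from the map in [AD], whose theorem is not used below.)

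Each forest on its own is well understood. We determine the distances that arise when paths may use both, or equivalently, up to constants, when paths may step between neighbours in a generation.

### The model

Let $\mu$ be an offspring law with mean $1$, variance $\sigma^2>0$ and a finite exponential moment. Consider the plane $\mu$-Galton–Watson tree conditioned to survive forever, and let $Z_r$ be the size of level $r$. The *causal map* $\mathcal C$ is obtained by joining the vertices of each level into a cycle.

Let $d$ be the graph distance in $\mathcal C$. Let $d^*\le d$ be the distance in which any two vertices on a common face are adjacent. The uniform infinite causal triangulation (UICT) is obtained, for geometric $\mu$, by triangulating the faces of $\mathcal C$ [DJW, CHN]. Its distance therefore lies between $d^*$ and $d$. Following [CHN], $\mathsf{Girth}_r$ denotes the largest distance between two vertices of level $r$.

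### Previous results

Durhuus, Jonsson and Wheater [DJW] proved that the UICT is recurrent. Assuming only finite variance, Curien, Hutchcroft and Nachmias [CHN] proved that almost surely, for large $r$,
$$\mathsf{Girth}_r\ge re^{-C\sqrt{\log r}},\qquad R_{\rm eff}(\text{root}\leftrightarrow\text{level }r)\le e^{C\sqrt{\log r}}.$$
They also proved that $\mathsf{Girth}_r/r\to0$ in probability, by a subadditive argument that gives no rate. They note that their renormalisation inequality cannot give a better lower bound. To my knowledge these are the best known bounds, including for the UICT.

### New results

Put $\varphi(m)=m/(\log m)^{3/2}$.

**Theorem 1.** *There are $0<c<C<\infty$, depending only on $\mu$, such that the following holds almost surely. For every $\alpha\in(0,1)$ and all large $r$, any two vertices $x,y$ of level $r$ whose distance along the level cycle is $m\ge r^\alpha$ satisfy*
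$$c\,\varphi(m)\le d^*(x,y)\le d(x,y)\le C\,\varphi(m).$$
*Moreover, for $d$, for $d^*$, and for the UICT, we have for all large $r$*
$$c\,\frac{Z_r}{(\log r)^{3/2}}\le \mathsf{Girth}_r\le C\,\frac{Z_r}{(\log r)^{3/2}}.$$

Since $Z_r/r$ converges in law to a Gamma variable, the sequence $(\log r)^{3/2}\,\mathsf{Girth}_r/r$ is asymptotically tight in $(0,\infty)$.

**Corollary 2.** *In $\mathcal C$ and in the UICT, almost surely*
$$R_{\rm eff}(\mathrm{root}\leftrightarrow\mathrm{level}\ r)\le(\log r)^{4+o(1)},$$
*and simple random walk returns to the root at time $2n$ with probability at most $(\log n)^{4+o(1)}/n$.*

I do not claim that the exponent $4$ is sharp. The case of finite variance without exponential moments is not treated.

### Where the exponent comes from

Suppose a path passes $V$ individuals per generation. Bending it by a relative amount $\delta$ over $\tau$ generations sweeps about $\delta V\tau^2$ individuals. Their total offspring fluctuates by $\tau\sqrt{\delta V}$, which offers a relative gain $\sqrt{\delta/V}$. The bend has relative cost $\delta^2$. The best choice $\delta=V^{-1/3}$ gains $V^{-2/3}$ per dyadic scale. These gains add up to order one over $\log n$ scales when $V\asymp(\log n)^{3/2}$.

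The same balance underlies the Leighton–Shor matching theorem [LS, T], the correlation length of the planar random field Ising model [DW], and the variational problems in [OPW, COP]. From that literature I borrow two ideas: gaining on a triangle at every scale, and paying for entropy with strict convexity. Its results do not apply directly, because here the noise also creates the space in which the path moves. The proofs below use only standard tools.

**Conventions.** Constants $c,C$ depend only on $\mu$ unless stated otherwise. An event holds *with overwhelming probability* (w.o.p.) in $n$ if it fails with probability $O(n^{-K})$ for every $K$.

## 2. The half-plane

We use a discrete version of the flow representation of branching processes [DL]. Let $(\xi_{t,i})_{t\ge0,\,i\in\mathbb Z}$ be i.i.d. with law $\mu$. Put $\eta_{t,i}=\xi_{t,i}-1$, and let $\mathcal F_t$ be generated by the rows $0,\dots,t-1$. Define
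$$S_t(0)=0,\qquad S_t(i)-S_t(i-1)=\xi_{t,i},\qquad W_t(i)=S_t(i)-i.$$

The map $\mathbb H$ has vertices $P=(x_P,t_P)\in\mathbb Z\times\mathbb Z_{\ge0}$. The vertex $(i,t)$ is joined to $(i\pm1,t)$ and to its children $(j,t+1)$, where $S_t(i-1)<j\le S_t(i)$. The faces of $\mathbb H$ have vertex sets
$$\{(j,t+1),(j+1,t+1)\}\cup\{(i,t):S_t(i-1)\le j\le S_t(i)\}.\tag{1}$$
These faces define $d^*$ on $\mathbb H$.

**Lines.** The *line* from $P$ with integer rates $(v_t)$ is defined by $L_{t_P}=x_P$ and $L_{t+1}=S_t(L_t)+v_t$. We write $L^v_t(P)$ when the rate is the constant $v$, and call $L^0(P)$ the *flow line* from $P$.

Lines with the same rates keep their order, and the gap between them is a Galton–Watson process. If $(x,s)$ is an ancestor of $P$, then $P$ lies between the flow lines from $(x-1,s)$ and $(x,s)$.

One step of a flow line can be followed in $\mathbb H$ by moving left to the first vertex with a child, and then up. The costs of these steps are i.i.d. geometric variables. Hence there is $C_2$ such that
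$$\mathbb P(\text{following a given flow line for $h$ steps costs more than }C_2h)\le e^{-ch}.\tag{2}$$

**Charts.** The *chart at* a vertex $O$ gives each vertex $(x,t)$ with $t\ge t_O$ the coordinates $(x-L^0_t(O),\,t-t_O)$. Since $L^0_t(O)$ is $\mathcal F_t$-measurable, the offspring array read in this chart is again i.i.d., and it is independent of $\mathcal F_{t_O}$. So the part of $\mathbb H$ above the level of $O$, together with its lines, becomes a copy of $\mathbb H$. This remains true when $x_O$ is $\mathcal F_{t_O}$-measurable.

**Bernstein's inequality.** Suppose the coefficients $a_{t,i}$ are $\mathcal F_t$-measurable, with $|a_{t,i}|\le b$ and $\sum a_{t,i}^2\le s^2$. For $z\ge1$,
$$\mathbb P\Big(\sup_T\Big|\sum_{t<T}\sum_i a_{t,i}\eta_{t,i}\Big|>C(s\sqrt z+bz)\Big)\le e^{-z}.\tag{3}$$
This follows from the exponential supermartingale, because $\mathbb Ee^{\lambda\eta}\le e^{C\lambda^2}$ for small $|\lambda|$.

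## 3. The upper bound

**Proposition 3.** *There is $A<\infty$ such that in $\mathbb H$, w.o.p. in $m$, we have $d((0,0),(m,0))\le A\varphi(m)$.*

### 3.1 Two lines

Start two lines at the origin, with deterministic rates $(v_t)$ and $(v'_t)$. Put $g_t=\sum_{u<t}(v_u-v'_u)$. Their difference is $g_t+H_t$, where $H$ is a martingale. Given $\mathcal F_t$, its next increment is, up to sign, a sum of $|g_t+H_t|$ copies of $\eta$. Thus $\|H_T\|_2^2=\sigma^2\sum_{t<T}\mathbb E|g_t+H_t|$, and so
$$\Big|\,\|H_T\|_2^2-\sigma^2\sum_{t<T}|g_t|\,\Big|\le\sigma^2T\|H_T\|_2.\tag{4}$$
If $|v_t-v_t'|\le2w$ with $w\ge1$, it follows that
$$\|H_T\|_2\le C_0\sqrt w\,T.\tag{5}$$
Rosenthal's martingale inequality then gives $\mathbb EH_T^4\le CT^2\max_{t<T}\mathbb E(g_t+H_t)^2\le Cw^2T^4$.

Suppose now that $T$ is even and $g_t=2w\min(t,T-t)$. For large $w$, (4) and (5) give $\|H_T\|_2^2\ge\sigma^2wT^2/4$. By Hölder's inequality there is $c_0\in(0,1)$ such that
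$$\mathbb E|H_T|\ge\|H_T\|_2^3/\|H_T\|_4^2\ge2c_0\sqrt w\,T.\tag{6}$$

### 3.2 A fast route

Fix an integer $h$. A *$v$-staircase* follows the flow line for $h$ steps and then jumps horizontally by $vh$, and it does this $h$ times in all.

**Lemma 4.** *There are an even integer $M$ and a constant $w_0$ with the following property. Let $w\ge w_0$, $k\ge1$ and $h\ge kw$ be integers. Put $T=M^kh^2$ and $q=\lfloor c_0\sqrt w/2\rfloor$. Then there are random integers $v_1,\dots,v_{M^k}$ with*
$$|v_l|\le kw,\qquad \sum_l|v_l|\le M^kw\sqrt k,$$
*such that the concatenation of the $v_l$-staircases, started at the origin, ends at a vertex $(X,T)$ with $\mathbb P(X<kqT/2)\le C/k$.*

*Proof.* Put $T_j=M^jh^2$. For $0\le j\le k$ and $|v|\le(k-j)w$ we define a position $\Phi_j^v(P)$ on level $t_P+T_j$.

Let $\Phi_0^v(P)$ be the endpoint of the $v$-staircase from $P$. For $j\ge1$, let $\Psi^\pm$ be the position reached from $P$ by applying $\Phi_{j-1}^{v\pm w}$ successively $M/2$ times, and then $\Phi_{j-1}^{v\mp w}$ successively $M/2$ times. Set
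$$\Phi_j^v(P)=\max(\Psi^+,\Psi^-)-\kappa_j^v,$$
where $\kappa_j^v\ge0$ is a deterministic integer chosen below. The error
$$e_j^v=\Phi_j^v(P)-L^{v+jq}_{t_P+T_j}(P)$$
is a fixed function of the first $T_j$ rows of the chart at $P$. With $C_1=3C_0+c_0+1$, we show by induction that we can arrange
$$|\mathbb Ee_j^v|\le1,\qquad\|e_j^v\|_2\le C_1\sqrt w\,T_j.\tag{7}$$

For $j=0$, apply (4) with $|g_t|\le|v|h\le T_0$ and $g_{T_0}=0$. It gives $\mathbb Ee_0^v=0$ and $\|e_0^v\|_2\le CT_0$, which suffices for large $w_0$.

Let $j\ge1$. Let $L^\pm$ be the endpoint of the line from $P$ with rate $v+(j-1)q\pm w$ for $T_j/2$ steps, followed by rate $v+(j-1)q\mp w$ for $T_j/2$ steps. Let $L$ be the endpoint for the constant rate $v+(j-1)q$.

Fix a sign. Let $G_i$ be the difference, after $i$ of the $M$ stages, between the construction of $\Psi^\pm$ and the corresponding line. Then $G_{i+1}-G_i$ is the sum of two terms:

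* a copy of $e_{j-1}^{v+w}$ or $e_{j-1}^{v-w}$, independent of the past;
* a Galton–Watson fluctuation with conditional mean zero and conditional variance $\sigma^2|G_i|T_{j-1}$.

Therefore $z=\max_i\|G_i\|_2$ satisfies
$$z\le M+C_1\sqrt{Mw}\,T_{j-1}+\sigma\sqrt{T_jz},$$
which gives $z\le(2+\sigma^2+2C_1\sqrt{w/M})\,T_j$. Choosing $M$ and then $w_0$ large, we obtain $z\le c_0\sqrt w\,T_j/4$. Hence
$$\|\max(\Psi^+,\Psi^-)-\max(L^+,L^-)\|_2\le c_0\sqrt w\,T_j/2.$$

We have $\mathbb EL^\pm=\mathbb EL$, so (6) gives
$$\mathbb E\max(L^+,L^-)-\mathbb EL=\tfrac12\mathbb E|L^+-L^-|\ge c_0\sqrt w\,T_j.$$
Raising the rate of $L$ by $q$ raises its mean by $qT_j$. Thus $Y=\max(\Psi^+,\Psi^-)-L^{v+jq}_{t_P+T_j}(P)$ has nonnegative mean. By (5), its standard deviation is at most $(3C_0+c_0)\sqrt w\,T_j$. Taking $\kappa_j^v=\lfloor\mathbb EY\rfloor$ proves (7).

Now unfold the maximising choices in $\Phi_k^0(0,0)$. This gives a sequence of $M^k$ staircases. Whatever the choices, the empirical law of their parameters is that of $w$ times a sum of $k$ independent signs. This proves both bounds on the $v_l$.

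Run these same staircases without the corrections $\kappa_j^v$. By monotonicity, the endpoint satisfies $X\ge\Phi_k^0(0,0)=L^{kq}_T(0,0)+e_k^0$. The first term has mean $kqT$ and variance at most $CkqT^2$. Chebyshev's inequality and (7) finish the proof. ∎

Lemma 4 covers a horizontal distance of order $k\sqrt w\,T$ with jumps of total size at most $w\sqrt k\,T$. We take $w$ to be a small multiple of $k$, and we shorten the jumps by induction.

### 3.3 Proof of Proposition 3

We prove by induction on $m\ge2$ that
$$\mathbb P\big(d((0,0),(m,0))>A\varphi(m)\big)\le m^{-20}.\tag{8}$$
We choose a small $\theta>0$, then $m_0$, then $A$. For $m\le m_0$, (8) is trivial once $A\ge(\log m_0)^{3/2}$.

Let $m>m_0$. Apply Lemma 4 with
$$h=\lceil m^{1/10}\rceil,\qquad k=\Big\lfloor\frac{\log m}{10\log M}\Big\rfloor,\qquad w=\lfloor\theta k\rfloor.$$
Then $m^{1/5}\le T\le2m^{3/10}$, and $g:=kqT/4$ satisfies $g\ge c\sqrt\theta\,(\log m)^{3/2}T$.

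**One stage.** Extend the route of Lemma 4 along the flow line up to level $2T$. Up to level $T$, the route lies between the staircases with constant parameters $\pm kw$. By Lemma 4 and Doob's inequalities, with probability $1-o(1)$ the extended route stays in $|x|\le T^2$ and ends in $[g,T^2]$.

Consider all vertices with $|x|\le T^2$ and $t\le2T$. At each of them apply (2), and apply the induction hypothesis in its chart to each length $vh$ with $1\le v\le kw$. There are at most $m$ cases, and $mh^{-20}=o(1)$. So with probability $1-o(1)$, every flow segment of the route costs at most $C_2h$, and every jump of size $|v|h$ costs at most $32A|v|h/(\log m)^{3/2}$.

A shortest path replacing a jump has length at most $kwh\le T$, so it does not rise above level $2T$. The jumps have total size at most $w\sqrt k\,T\le\theta(\log m)^{3/2}T$. Hence, for $m_0$ large independently of $A$, the following event has probability at least $1/2$:

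> *Success:* a path within levels $[0,2T]$, of length at most $(2C_2+32A\theta)T$, joins the origin to a vertex of $[g,T^2]\times\{2T\}$.

This event belongs to $\mathcal F_{2T}$.

**Many stages.** Perform $N=\lceil8m/g\rceil$ stages of height $2T$, each in the chart at the current vertex. On success, move to the leftmost vertex provided by the event. On failure, follow the flow line. The successes are independent, so at least $N/4$ of them occur except with probability $e^{-cN}$.

Consider the gap between our position and the flow line from $(m,0)$. Until it becomes nonpositive, it equals $m$, plus a branching martingale, minus an amount in $[g,T^2]$ for each success. Stop the martingale when it exceeds $m/2$, and use (3) with $s^2=3mTN$. The martingale stays below $m/2$ except with probability $e^{-cg/T}$.

Since $gN/4\ge2m$, the gap then lies in $[-T^2,0]$ at the end of some stage. At that point, walk horizontally to the flow line from $(m,0)$ and descend it.

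Apply (2) to the flow segments used. Except with probability $\exp(-c_\theta(\log m)^{3/2})$, we get
$$d((0,0),(m,0))\le N(6C_2+32A\theta)T+T^2\le C_3\big(\theta^{-1/2}+A\theta^{1/2}\big)\varphi(m),$$
where $C_3$ depends only on $\mu$. Choose $\theta$ with $C_3\theta^{1/2}\le1/2$, then $m_0$ large, then $A\ge\max(2C_3\theta^{-1/2},(\log m_0)^{3/2})$. This closes the induction. The failure probability just obtained is $O(m^{-K})$ for every $K$. ∎

## 4. The lower bound

Put $\Lambda=\log n$ and $V=V(n)=\lceil a\Lambda^{3/2}\rceil$, where $a\ge1$ is a constant chosen at the end. In this section, constants $C$ do not depend on $a$, and $n$ is large depending on $a$. Define
$$\mathrm{Box}(T)=[-VT,VT]\times[0,T].$$

**Proposition 5.** *For a suitable $a$, the following holds w.o.p. in $n$. If $P\in\mathrm{Box}(n)$ and $d^*(P,Q)\le n$, then $|x_Q-x_P|\le5Vn$.*

We will follow a quadratic energy of a geodesic through the dyadic scales. We show that it grows by a relative amount $O(V^{-2/3})$ at almost every scale.

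### 4.1 An intrinsic horizontal displacement

If $t_P=t_Q$, put $D(P,Q)=x_Q-x_P$. If $s=t_Q-t_P>0$, let $v$ be the integer in $[-V^2,V^2]$ closest to $(x_Q-L^0_{t_Q}(P))/s$, taking the smaller one in a tie. Put
$$D(P,Q)=vs+x_Q-L^v_{t_Q}(P),\qquad D(Q,P)=-D(P,Q).$$
The value of $D$ is the same in every chart containing $P$ and $Q$. In any such chart, for $t_P<t_Q$,
$$D(P,Q)=x_Q-x_P-\sum_{t_P\le u<t_Q}W_u\big(L_u^v(P)\big).\tag{9}$$

**Lemma 6.** *Let $\varepsilon=\Lambda^{-1/5}$. W.o.p., the following hold in the chart at every vertex of $\mathrm{Box}(n^3)$, for all integers $1\le T\le n^3$ and all vertices $P,Q\in\mathrm{Box}(T)$.*

*(a) $|L^0_t(P)-x_P|\le\varepsilon VT$ for $t_P\le t\le T$.*

*(b) $|D(P,Q)-(x_Q-x_P)|\le\varepsilon VT$.*

*(c) If a vertex $P'$ of the chart shares a face with $P$, then $|x_{P'}-x_P|\le\varepsilon V\sqrt T$.*

*Proof.* We use (3) with $z=\Lambda^{1.05}$, and a union bound over polynomially many cases.

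Take $|v|\le V^2$ and $t\le T$ with $|v|(t-t_P)\le3VT$. Stop the martingale $\sum_{t_P\le u<t}W_u(L^v_u(P))$ when its modulus exceeds $VT$. Before that time, $|L_u^v(P)|\le5VT$. So the martingale is bounded by $C(T\sqrt{Vz}+z)\le\varepsilon VT$, and it is never stopped.

The case $v=0$ is (a). By (a), the rate in the definition of $D$ satisfies $|v|s\le3VT$. So (9) gives (b).

For (c), we have $|W_t(i)|\le w:=\lceil C(\sqrt{VTz}+z)\rceil$ for all $|i|\le2VT$ and $t\le T$. By (1) and the monotonicity of $S_t$, every face of the chart meeting $\mathrm{Box}(T)$ has width at most $2w+1\le\varepsilon V\sqrt T$. A face below the base level meets the chart only in two consecutive vertices. ∎

The relative error $\varepsilon$ is too large to be summed over $\Lambda$ scales. We next prove a sharper estimate that holds in most places.

### 4.2 A chaining estimate

View $\eta$ as the function equal to $\eta_{t,i}$ on the cell $(i-1,i]\times[t,t+1)$. Write $\eta(f)=\int f\eta$, and $\eta(\Delta)=\eta(\mathbf 1_\Delta)$ for a set $\Delta$.

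**Lemma 7.** *Let $\Omega$ be a subset of a cube of side $s$ in $\mathbb R^p$. Let $(f_\omega)_{\omega\in\Omega}$ be deterministic functions, supported in a common bounded set, with*
$$|f_\omega|\le3,\qquad\|f_\omega\|_2\le\rho,\qquad\|f_\omega-f_{\omega'}\|_2^2\le\rho^2|\omega-\omega'|_\infty/s.$$
*If $p\le z\le\rho$, then $\mathbb P(\sup_\omega|\eta(f_\omega)|>C\rho\sqrt z)\le e^{-z}$.*

*Proof.* The coefficients of the $\eta_{t,i}$ in $\eta(f)$ have $\ell^2$ norm at most $\|f\|_2$. Each is bounded by $\min(\|f\|_\infty,\|f\|_2)\le(\|f\|_\infty\|f\|_2)^{1/2}$.

For each $i\ge0$, take a $2^{-i}s$-net of $\Omega$ with at most $2^{ip}$ points. Link each point to a nearest point of the previous net. Apply (3), with $2(i+1)z$ in place of $z$, to the links at stage $i$ and to the single point at stage $0$. The failure probabilities sum to at most $e^{-z}$. The bounds sum to
$$C\sum_{i\ge0}\Big(\rho2^{-i/2}\sqrt{(i+1)z}+\sqrt\rho\,2^{-i/4}(i+1)z\Big)\le C\rho\sqrt z.\qquad∎$$

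### 4.3 The sharp estimate for one block

Put
$$\delta=V^{-1/3},\qquad B=\lceil(\log V)^2\rceil.$$
Any fixed power of $B$ is negligible compared with any positive power of $V$. Also, $e^{-B}$ is smaller than any fixed power of $1/V$.

Fix an integer $\tau\ge V^5$ and put $b=(B+1)\tau$. For vertices $P_0,\dots,P_{B+1}$, define
$$u_j=\Big(\frac{D(P_j,P_{j+1})}{V\tau},\ \frac{t_{P_{j+1}}-t_{P_j}}{\tau}\Big)\in\mathbb R^2,$$
$$\nu_j=\frac{|D(P_{j-1},P_{j+1})-D(P_{j-1},P_j)-D(P_j,P_{j+1})|}{V\tau}.$$

**Lemma 8.** *There is an event $\mathcal G_\tau$, determined by the offspring numbers of the vertices of $\mathrm{Box}(100b)$, with $\mathbb P(\mathcal G_\tau)\ge1-3e^{-B}$ and the following property. On $\mathcal G_\tau$, all vertices $P_0,\dots,P_{B+1}\in\mathrm{Box}(10b)$ with $\max_j|u_j|\le6$ satisfy*
$$\sum_{j=1}^B\nu_j\le\frac1{50}\sum_{j=1}^B|u_j-u_{j-1}|^2+CB\delta^2.\tag{10}$$

*Proof.* Write $T=10b$. The event $\mathcal G_\tau$ is the intersection of the three events constructed in Steps 1–3.

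In Steps 1 and 2 we use the *normalised* coordinates $(x/(V\tau),\,t/\tau)$, and we put $\hat\eta=\eta/(V\tau)$. In these units Lemma 7 reads as follows. If its hypotheses on $(f_\omega)$ hold with $\rho^2\ge1/V$, and $p\le z\le\tau$, then
$$\sup_\omega|\hat\eta(f_\omega)|\le C\delta^{3/2}\rho\sqrt z\quad\text{with probability at least }1-e^{-z}.\tag{11}$$
We also use an elementary fact. If the vertices of a triangle of diameter at most $K$ move by at most $y\le K$, the symmetric difference of the two triangles has area at most $CKy$.

**Step 1: single triangles.** Cover the six-dimensional space of triangles in $\mathrm{Box}(10T)$ by at most $V^{13}$ cubes of side $V^{-2}$. On each cube apply (11) with $z=2B$, taking $\rho^2$ to be the smallest area in the cube plus $2/V$. With probability at least $1-e^{-B}$, every triangle $\Delta\subset\mathrm{Box}(10T)$ satisfies
$$|\hat\eta(\Delta)|\le C\delta^{3/2}\sqrt{B(|\Delta|+1/V)}.\tag{12}$$

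**Step 2: polygons.** Let $p_0,\dots,p_{B+1}$ be points of $\mathrm{Box}(T)$ whose increments $e_j=p_{j+1}-p_j$ satisfy $\beta:=\max_j|e_j|\le7$. Let $\Delta_j$ be the triangle $p_{j-1}p_jp_{j+1}$, and put $J=\sum_{j=1}^B|e_j-e_{j-1}|^2$. We show that, given (12) and outside a further event of probability $e^{-B}$, all such polygons satisfy
$$\sum_{j=1}^B|\hat\eta(\Delta_j)|\le J/100+CB\delta^2.\tag{13}$$

We have $|\Delta_j|\le\beta|e_j-e_{j-1}|$. By (12) and Hölder's inequality, the left side of (13) is at most
$$C\sqrt{B\beta}\,(B\delta^2)^{3/4}J^{1/4}+B\delta^2.$$
If $\beta\le1/B$, then (13) follows from Young's inequality. If $J\ge\delta$, the first term is at most $CB^{5/4}\delta^{3/4}J\le J/100$.

It remains to treat polygons with $\beta>1/B$ and $J<\delta$. Every $e_j$ is then within $\sqrt{B\delta}<\beta$ of the longest increment. So the projections of the $p_j$ on that increment are strictly increasing, and no point lies in more than three of the $\Delta_j$.

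Group these polygons by the values $k_j=\lfloor p_j/\delta\rfloor\in\mathbb Z^2$. Each group lies in a cube of side $\delta$ in $\mathbb R^{2B+4}$. Put $q=\sum_{j=1}^B|k_{j+1}-2k_j+k_{j-1}|^2$. Within a group, $B\delta^2+J$ and $\delta^2(B+q)$ are comparable up to absolute constants.

Fix a group and a choice of signs, and set $f=\sum_j\pm\mathbf 1_{\Delta_j}$. Then $|f|\le3$ and $\|f\|_2^2\le C\sqrt{BJ}$. Two polygons of the group satisfy
$$\|f-f'\|_2^2\le6\|f-f'\|_1\le CB\max_j|p_j-p_j'|.$$
So (11) applies with $\rho^2=C\delta\sqrt{B(B+q)}$ and $z=10(B+q)$. Here $z\le C(B+1/\delta)\le\tau$.

A group is determined by $k_0$, $k_1$ and the second differences of $(k_j)$. The total failure probability over all groups and signs is therefore at most
$$V^2\,2^Be^{-10B}\Big(\sum_{k\in\mathbb Z^2}e^{-10|k|^2}\Big)^B\le e^{-B}.$$
Outside this event, the left side of (13) is at most
$$C\delta^2B^{1/4}(B+q)^{3/4}\le C(B\delta^2)^{1/4}(B\delta^2+J)^{3/4}.$$
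Young's inequality gives (13).

**Step 3: replacing lines by straight segments.** Return to the original units. Write $X\approx Y$ when $|X-Y|\le\tau V^{1/4}B^{O(1)}$. Call a triangle *thin* if its normalised area is at most $V^{-1/2}B^{O(1)}$. By (12), thin triangles in $\mathrm{Box}(10T)$ have $\eta(\Delta)\approx0$.

Put $W(x,y)=\int_0^x\eta(x',y)\,dx'$. Let $I(P,Q)=\int W\,dy$, integrated along the straight segment from $P$ to $Q$. By Fubini's theorem,
$$I(P,Q)+I(Q,Q')+I(Q',P)=\pm\eta(\text{triangle }PQQ').\tag{14}$$
Moreover $I$ vanishes on horizontal segments and on the axis $x=0$. So $I(P,Q)$ is a signed sum of the values of $\eta$ on two triangles of height $|t_Q-t_P|$. In $\mathrm{Box}(10T)$, this has two consequences. First,
$$|I(P,Q)|\le\tau V^{1/2}B^{O(1)}.\tag{15}$$
Second, $I(P,Q)\approx I(P',Q')$ if $P',Q'$ are within normalised distance $C/V$ of $P,Q$. Indeed, the difference involves at most six triangles, all thin.

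We claim that the following holds outside a further event of probability $e^{-B}$. Let $P\in\mathrm{Box}(T)$, $|v|\le V^2$ and $t_P\le t\le T$, with $|v|(t-t_P)\le3VT$. Put $\lambda(t)=x_P+v(t-t_P)$. Then
$$L_t^v(P)-\lambda(t)\approx I\big(P,(\lambda(t),t)\big).\tag{16}$$

Put $h=\lfloor\tau/V^2\rfloor$. First take $P$ in the net $(\tau\mathbb Z\times h\mathbb Z)\cap\mathrm{Box}(2T)$. There are at most $V^6$ pairs $(P,v)$. Run the martingale $H_t=L_t^v(P)-\lambda(t)$ while $t\le T$ and $|\lambda(t)|\le8VT$, and stop it if $|H_t|>TB\sqrt V$. This uses only variables in $\mathrm{Box}(10T)$. We apply (3) with $z=2B$ three times.

* With $s^2=9VT^2$, it shows that the stopping threshold is never reached.
* With $s^2=9VTh$, it shows that $|H_t|\le\tau$ during the first $h$ steps.
* In the martingale $H_t-I(P,(\lambda(t),t))$, the coefficients in row $u$ are bounded by $1$, and at most $|H_u|+V^2$ of them are nonzero. With $s^2=2T^2B\sqrt V$, we obtain (16) for net points.

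The total failure probability is at most $3V^6e^{-2B}\le e^{-B}$.

For general $P$, take net points $P^\pm$ on the last net level not above $t_P$, with $3\tau\le\pm(x_{P^\pm}-x_P)\le4\tau$. Their lines of rate $v$ move by at most $|v|h+\tau\le2\tau$ before time $t_P$. So they enclose $P$, and hence they enclose $L^v(P)$ afterwards. The endpoints of the three corresponding straight segments are within normalised distance $C/V$ of each other. This proves (16).

Now take $P,Q\in\mathrm{Box}(T)$ with $s=t_Q-t_P>0$. By (15) and the case $v=0$ of (16), we have $|L^0_{t_Q}(P)-x_P|\le\tau V^{1/2}B^{O(1)}$. Therefore the rate $v$ in the definition of $D(P,Q)$ satisfies $|v|s\le3VT$. Furthermore, either $|x_Q-\lambda(t_Q)|\le\tau V^{1/2}B^{O(1)}$, or else $|v|=V^2$ and $s\le3T/V$. In both cases the triangle with vertices $P$, $Q$ and $(\lambda(t_Q),t_Q)$ is thin. By (9), (14) and (16),
$$D(P,Q)\approx x_Q-x_P-I(P,Q).\tag{17}$$
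This also holds when $t_Q\le t_P$.

**Conclusion.** Let $p_j$ be the normalised position of $P_j$. By (15) and (17), $|u_j-e_j|\le\delta$. Hence $|e_j|\le7$ and $J\le2\sum_j|u_j-u_{j-1}|^2+CB\delta^2$.

Since $V^{-3/4}B^{O(1)}\le\delta^2$, (14) and (17) give $\nu_j\le|\hat\eta(\Delta_j)|+\delta^2$. Now (13) gives (10). ∎

### 4.4 Bad places are sparse

Call a vertex $O$ *bad* at scale $\tau$ if $\mathcal G_\tau$ fails in the chart at $O$. Let $U(O)$ be the set of vertices forming $\mathrm{Box}(100b)$ in that chart. Put $R=V^3$. The *grid* of a chart is the set of vertices with coordinates $(iVb,jb)$, where $|i|\le20R$ and $0\le j\le10R$.

**Lemma 9.** *W.o.p., the following holds for every $V^5\le\tau\le n$ and the chart at every vertex of $\mathrm{Box}(n^3)$. The grid does not contain $\lceil\Lambda\rceil$ bad vertices whose sets $U(O)$ are pairwise disjoint.*

*Proof.* Fix $\tau$, the chart, and grid vertices $O_1,\dots,O_k$, where $k=\lceil\Lambda\rceil$. Build $k$ arrays indexed by $\mathrm{Box}(100b)$. Array $l$ reads the offspring numbers in $U(O_l)$, except that it uses a fresh independent variable at any vertex belonging to some $U(O_{l'})$ with $l'<l$.

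The positions read in row $t$ are distinct and $\mathcal F_t$-measurable. So the arrays are independent and have i.i.d. entries. When the sets $U(O_l)$ are disjoint, the arrays agree with the charts. Hence the probability that the $O_l$ are all bad, with disjoint sets $U(O_l)$, is at most $(3e^{-B})^k$.

Summing over the $O_l$ gives $(CR^2e^{-B})^k\le n^{-B/2}$. There are polynomially many charts and scales, and $B\to\infty$. ∎

### 4.5 Proof of Proposition 5

Assume the events of Lemmas 6 and 9. The rest of the argument is deterministic.

Fix a $d^*$-geodesic with at most $n$ steps that starts in $\mathrm{Box}(n)$. By Lemma 6(c) with $T=n^2$, it stays in $\mathrm{Box}(n^2)$. We will use charts at ancestors of its vertices, and at grid vertices of those charts with $Rb\le n$. By Lemma 6(a) and monotonicity, all these base points lie in $\mathrm{Box}(n^3)$.

We prove by induction on $\ell$ that every subpath $\gamma_0,\dots,\gamma_\ell$ of the geodesic satisfies
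$$|D(\gamma_0,\gamma_\ell)|\le4V\ell.\tag{18}$$
The case $\ell=0$ is trivial. Let $\ell\ge1$, and assume (18) for shorter subpaths.

**Localisation.** We first note the following, for $1\le t\le8n$.

> **(L)** Suppose a subpath of $\gamma$ has at most $t$ steps, does not go below the base level of one of our charts, and starts in $\mathrm{Box}(3t)$ of that chart. Then it stays in $\mathrm{Box}(10t)$.

Indeed, its height stays at most $4t$. Suppose it has stayed in $\mathrm{Box}(10t)$ up to some vertex other than its last. By the induction hypothesis and Lemma 6(b), that vertex has $|x|\le(7+10\varepsilon)Vt$. By Lemma 6(c), the next vertex is also in the box.

For a subpath with at most $t$ steps starting at $P$, its *natural chart* is the chart at the ancestor of $P$ on level $\max(0,t_P-t)$. By Lemma 6(a), (L) applies in this chart. Lemma 6(b,c) and the induction hypothesis then give
$$|D(\gamma_i,\gamma_{i+1})|\le20\varepsilon V,\qquad|D(\gamma_0,\gamma_\ell)|\le5V\ell.\tag{19}$$

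**The energy.** Extend $\gamma$ to all integer times, making it constant before $0$ and after $\ell$. For $\tau\le4\ell$ a power of two, define
$$u(i,\tau)=\Big(\frac{D(\gamma_i,\gamma_{i+\tau})}{V\tau},\ \frac{t_{\gamma_{i+\tau}}-t_{\gamma_i}}\tau\Big),$$
$$\nu(i,\tau)=\frac{|D(\gamma_{i-\tau},\gamma_{i+\tau})-D(\gamma_{i-\tau},\gamma_i)-D(\gamma_i,\gamma_{i+\tau})|}{V\tau},$$
$$E(\tau)=\sum_{i\in\mathbb Z}|u(i,\tau)|^2,\qquad J(\tau)=\sum_{i\in\mathbb Z}|u(i,\tau)-u(i-\tau,\tau)|^2.$$

By the induction hypothesis and (19), we have $|u(i,\tau)|\le6$ and $E(1)\le(1+400\varepsilon^2)\ell$. We have $\nu(i,\tau)=0$ unless $0<i<\ell$. Lemma 6(b), in a natural chart, gives $\nu(i,\tau)\le60\varepsilon\le1$.

The vector $u(i-\tau,2\tau)$ differs by $\nu(i,\tau)/2$ from the average of $u(i-\tau,\tau)$ and $u(i,\tau)$. The parallelogram identity therefore yields
$$E(2\tau)\le E(\tau)-\tfrac14J(\tau)+7\sum_i\nu(i,\tau).\tag{20}$$
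In particular, $E(2\tau)\le E(\tau)+420\varepsilon\ell$ at every scale.

**The main scales.** We claim that for $V^5\le\tau\le\ell/V^5$,
$$\sum_i\nu(i,\tau)\le J(\tau)/50+C\delta^2\ell.\tag{21}$$

Within each residue class modulo $\tau$, divide the indices $0<i<\ell$ into *blocks* of $B$ consecutive members. Divide the blocks into *superblocks* of $R$ consecutive blocks. In total, at most $RB\tau\le\ell/V$ indices are left over. They contribute at most $\ell/V$.

The terms of a block involve a subpath with at most $b$ steps. Those of a superblock involve a subpath with at most $Rb$ steps. Fix a superblock and work in its natural chart, where it lies in $\mathrm{Box}(10Rb)$.

Consider one of its blocks. Let $P$ be the first vertex of the block's subpath, at height $y$, and put $j=\max(0,\lfloor y/b\rfloor-1)$. This subpath does not go below height $jb$. By Lemma 6(a), the flow lines from the two extreme grid vertices at height $jb$ pass on either side of $P$. So $P$ lies between the flow lines of two consecutive grid vertices at that height. Assign the left one, $O$, to the block.

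By Lemma 6(a) again, $P$ lies in $\mathrm{Box}(3b)$ of the chart at $O$. By (L), the block's subpath lies in $\mathrm{Box}(10b)$ of that chart. So if $O$ is not bad, (10) holds for this block.

We now count the blocks of the superblock that are assigned to bad vertices. Each set $U(O)$ has $d^*$-diameter at most $600Vb$. Indeed, in the chart at $O$, the ancestors of its vertices on the base level lie in $[-200Vb,200Vb]$, by Lemma 6(a).

Take a maximal disjoint family among the sets $U(O)$ of bad grid vertices. By Lemma 9 it has at most $\Lambda$ members, and the set $U(O)$ of every bad grid vertex meets one of them. So the first vertices of the blocks in question are covered by at most $\Lambda$ sets of diameter $1800Vb$.

Successive blocks start at least $(B-1)\tau$ steps apart, and $\gamma$ is a geodesic. Each of these sets therefore accounts for at most $CV$ blocks. Thus at most $CV\Lambda\le CR/V$ of the $R$ blocks are assigned to bad vertices.

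Over all superblocks, such blocks contribute at most $C\ell/V$ to the left side of (21). Summing (10) over the other blocks, of which there are at most $\ell/B$, proves (21).

**Closing the induction.** Since $7/50<1/4$, (20) and (21) give $E(2\tau)\le E(\tau)+C\delta^2\ell$ at each main scale. There are at most $C\Lambda$ main scales and at most $C\log V$ other scales. Also $\delta^2\Lambda\le a^{-2/3}$. Let $\tau$ be the power of two in $[2\ell,4\ell)$. Then
$$E(\tau)\le\big(1+400\varepsilon^2+C\varepsilon\log V+Ca^{-2/3}\big)\ell\le2\ell,$$
provided we fix $a$ large and then take $n$ large.

At least $\tau/2$ indices satisfy both $i\le0$ and $i+\tau\ge\ell$. Hence $E(\tau)\ge D(\gamma_0,\gamma_\ell)^2/(2V^2\tau)$. It follows that $D(\gamma_0,\gamma_\ell)^2\le16V^2\ell^2$, which is (18).

Finally, apply (L) and Lemma 6(b) to the whole geodesic, in the original coordinates with $t=n$. This gives $|x_Q-x_P|\le4Vn+10\varepsilon Vn\le5Vn$. ∎

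## 5. Proof of Theorem 1

Let $\mathbb P_0$ be the law of the unconditioned Galton–Watson tree. On its first $N$ levels, the conditioned tree has density $Z_N$ with respect to $\mathbb P_0$ [LP, Chapter 12]. So an event $\mathcal E$ depending on these levels satisfies
$$\mathbb P(\mathcal E)\le(1+\sigma^2N)^{1/2}\,\mathbb P_0(\mathcal E)^{1/2}.$$
Distances between vertices of level $r$ depend only on the first $3r$ levels. By Borel–Cantelli, it suffices to prove the first assertion w.o.p. in $r$ under $\mathbb P_0$, for each rational $\alpha$.

Apply (3) to the martingale $(Z_s)$, stopped at the thresholds below. W.o.p. we have
$$\max_{s\le r}Z_s\le r(\log r)^{5/4},\tag{22}$$
and, for all $r^{\alpha/3}\le n\le r$ with $V=V(n)$,
$$Z_r\ge100Vn\ \Longrightarrow\ Z_{r-n}\ge50Vn.\tag{23}$$
These use $z=c(\log r)^{5/4}$ and $z=cV$, respectively.

**Local coupling.** Fix $s\le r$ and $r^{\alpha/3}\le n\le r$. Condition on the first $s$ levels, suppose $Z_s\ge50Vn$, and fix a vertex $o$ of level $s$. Number that level cyclically by the integers in $(-Z_s/2,Z_s/2]$, with $o$ at $0$. The trees above these vertices are i.i.d. Adding independent trees on both sides gives a copy of $\mathbb H$.

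By Lemma 6(a), w.o.p. the flow lines from $(\pm20Vn,0)$ stay outside $[-19Vn,19Vn]$ up to time $20n$. Then $\mathrm{Box}(10n)$, with its edges and faces, is also a piece of the causal map. By (22) and a union bound, this holds simultaneously for all such $s$, $n$ and $o$. So do Lemma 6 and Propositions 3 and 5, with parameter $n$.

Let $x,y$ be vertices of level $r$ at cyclic distance $m\ge r^\alpha$. Note that $Z_r\ge2m$.

**Lower bound.** Take $n=\lfloor\varphi(m)/(200a)\rfloor$. Then $100Vn\le m$, and $r^{\alpha/3}\le n\le r$ by (22). By (23), the coupling applies at the ancestor $o$ of $x$ on level $r-n$, and there $x\in\mathrm{Box}(n)$.

By Proposition 5, the $d^*$-ball of radius $n$ about $x$ in $\mathbb H$ lies in $\mathrm{Box}(6n)$. It is therefore also the ball of radius $n$ in the causal map. Its vertices on level $r$ are within cyclic distance $5Vn<m$ of $x$. Hence $d^*(x,y)>n$.

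**Upper bound.** Cut the shorter arc from $x$ to $y$ into pieces with lengths $n\in[\sqrt m,3\sqrt m]$. For each piece $Z_r\ge50Vn$, so the coupling applies at its left end.

By Proposition 3, a $d$-geodesic of $\mathbb H$ between the ends of the piece has length at most $\min(n,A\varphi(n))$. By Proposition 5 it stays in $\mathrm{Box}(10n)$, so it is a path of the causal map. Summing over the pieces gives $d(x,y)\le2^{3/2}A\varphi(m)$.

**The girth.** Under the conditioned law, $1/Z_r$ is a supermartingale. By Kolmogorov's estimate,
$$\mathbb E[1/Z_r]=\mathbb P_0(Z_r>0)\le C/r.\tag{24}$$
The maximal inequality gives $\mathbb P(\inf_{s\ge2^k}Z_s\le2^{2k/3})\le C2^{-k/3}$. Together with (22), this shows that almost surely
$$r^{2/3}/2\le Z_r\le r(\log r)^{5/4}\quad\text{for all large }r.$$
Apply the first assertion with $\alpha=1/2$. Pairs with $m<\sqrt r$ are at distance at most $\sqrt r$, and the largest cyclic distance is $\lfloor Z_r/2\rfloor$. Both bounds on the girth follow. ∎

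## 6. Proof of Corollary 2

As in [CHN], we pass from a bound on separating curves to a bound on the resistance.

Let $\Pi$ be a finite minimal set of edges of $\mathcal C$ separating the root from infinity. Its dual edges form a cycle. So all endpoints of edges of $\Pi$ are within $d^*$-distance $|\Pi|$ of one another. Define the level of an edge to be that of its higher endpoint, and suppose that $\Pi$ contains an edge of level $r$.

Every vertex $x$ of level $r$ lies on a $d^*$-path from the root to infinity that climbs one level at each step. Some step of this path leaves the root's component of $\mathcal C\setminus\Pi$. That step uses a face bordered by an edge of $\Pi$, so it occurs within $|\Pi|+1$ levels of $x$. Thus $x$ is within $d^*$-distance $|\Pi|+2$ of $\Pi$, and level $r$ has $d^*$-diameter at most $7|\Pi|$.

Give each edge of level $s$ the capacity $\kappa_s=(\log(s+2))^{3/2}/Z_s$. By Theorem 1, there is a random $c'>0$ such that every edge of every such $\Pi$ has capacity at least $c'/|\Pi|$. So every cutset has capacity at least $c'$.

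The max-flow min-cut theorem [LP, Chapter 3] gives a unit flow from the root to infinity that is bounded by $\kappa_s/c'$ on edges of level $s$. There are at most $2Z_s$ such edges. By Thomson's principle,
$$R_{\rm eff}(\mathrm{root}\leftrightarrow\mathrm{level}\ r)\le\frac{2(\log(r+2))^3}{c'^2}\sum_{s\le r}\frac1{Z_s}.$$
Use (24), Markov's inequality and Borel–Cantelli along $r=\lceil e^{2^k}\rceil$. They show that the last sum is almost surely $O(\log r\,(\log\log r)^2)$. This proves the resistance bound for $\mathcal C$. The bound for the UICT follows by Rayleigh monotonicity.

Finally, the return probabilities $p_{2n}$ are nonincreasing in $n$, and the walk cannot reach level $2n+1$ by time $2n$. Therefore
$$(n+1)\,p_{2n}\le\sum_{k\le2n}p_k\le\deg(\mathrm{root})\,R_{\rm eff}(\mathrm{root}\leftrightarrow\mathrm{level}\ 2n+1).\qquad∎$$
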